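\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\def\fb{{\mathfrak{b}}}
\def\fg{{\mathfrak{g}}}
\def\fh{{\mathfrak{h}}}
\def\fm{{\mathfrak{m}}}
\def\fn{{\mathfrak{n}}}
\def\fsl{{\mathfrak{sl}}}
\def\BA{{\mathbb{A}}}
\def\BN{{\mathbb{N}}}
\def\BQ{{\mathbb{Q}}}
\def\BR{{\mathbb{R}}}
\def\BZ{{\mathbb{Z}}}
\def\CI{{\mathcal{I}}}
\def\CJ{{\mathcal{J}}}
\def\bU{{\mathbf{U}}}
\def\UUp{U_q(L\fn^+)}
\def\UUm{U_q(L\fn^-)}
\def\ff{\mathsf{f}}
\def\ad{\operatorname{ad}}
\def\spe{\operatorname{sp}}
\def\iso{\overset{\sim}{\longrightarrow}}

\begin{document}

\title[Standard Lyndon loop words]{Standard Lyndon loop words: arbitrary orders}
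\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all monotone orders on the loop alphabet for which standard Lyndon loop words give a PBW basis
of $\UUp$, removing the extra hypotheses of~\cite{KKMT}. We also prove the PBW theorem for a family of
non-monotone orders. For every simple $\fg\neq\fsl_2$, we show that it fails for some order for which
all these words exist. The main tool is a PBW theorem for sign-coherent root vectors multiplied in any
order. It also gives PBW bases for arbitrary root vectors and any convex order on $\Delta^+$, in all finite types.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{Summary}\

Let $\fg$ be a simple finite-dimensional Lie algebra with simple roots $\{\alpha_i\}_{i\in I}$ and positive
roots $\Delta^+$. By~\cite{LR}, a total order on $I$ singles out one \emph{standard Lyndon} word in each degree
$\alpha\in\Delta^+$, and the bracketings of these words form a basis of the nilpotent subalgebra $\fn^+$.
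By~\cite{L}, their $q$-bracketings are proportional to Lusztig's root vectors, and so give a PBW basis of $U_q(\fn^+)$.

The loop version of this theory concerns $L\fn^+=\fn^+[t,t^{-1}]$ and its quantization $\UUp$ in the new
Drinfeld realization. The alphabet is now
$$\CI=\big\{i^{(d)}\,\big|\, i\in I,\ d\in\BZ\big\}.$$
We call $i$ the \emph{color} and $d$ the \emph{exponent} of $i^{(d)}$. Each total order on $\CI$ raises two
questions. The first is whether every root degree carries a standard Lyndon loop word, so that there is a bijection
\begin{equation}\label{eq:bijection}
  \ell\colon \Delta^+\times\BZ\ \iso\ \big\{\text{standard Lyndon loop words}\big\}.
\end{equation}
If so, we call the order \emph{admissible}. The second is whether the $q$-bracketings $e_\ell$ satisfy
\begin{equation}\label{eq:pbw}
  \UUp\ =\bigoplus^{k\in\BN}_{\ell_1\geq\dots\geq\ell_k\text{ standard Lyndon loop words}}
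  \BQ(q)\cdot e_{\ell_1}\cdots e_{\ell_k}.
\end{equation}

Both statements are known for certain orders of the form
\begin{equation}\label{eq:old}
  i^{(d)}<j^{(e)}\quad\Longleftrightarrow\quad
  \ff_i(d)>\ff_j(e)\ \ \text{ or }\ \ \ff_i(d)=\ff_j(e)\text{ and } i<j.
\end{equation}
Negu\c{t} and Tsymbaliuk~\cite[Theorem 1.5]{NT} proved them for $\ff_i(d)=d$. Khomych, Korniichuk, Molokanov,
and Tsymbaliuk~\cite[Theorem 5.8]{KKMT} treated $\ff_i(d)=d/c_i$ with $c_i\in\BZ_{>0}$. In~\cite[Section 6]{KKMT}
they allowed any strictly increasing unbounded $\ff_i\colon\BZ\to\BR$ which vanish at $0$ and have infinitely many
common values of each sign. To our knowledge, this is the most general result so far. These proofs identify the
$e_\ell$ with Beck's root vectors~\cite{B} for a suitable infinite reduced word in the affine Weyl group.

All of these orders are \emph{monotone}, meaning that
\begin{equation}\label{eq:monotone}
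  i^{(d+1)}<i^{(d)}\qquad\forall\, i\in I,\ d\in\BZ.
\end{equation}
They have two further properties: the letters $\{i^{(0)}\}_{i\in I}$ are consecutive, and only finitely many
letters lie between any two. In this note, we start from an arbitrary order and prove the following.

\begin{itemize}[leftmargin=0.5cm]
\item
For a monotone order, each of~\eqref{eq:bijection} and~\eqref{eq:pbw} holds \emph{if and only if} no color lies
entirely below another color (Theorem~\ref{thm:main}(a)).

\item
Both statements hold for every \emph{peaked} order, that is, whenever each color has a largest letter and
decreases on both sides of it. Different colors may be interleaved in any way (Theorem~\ref{thm:main}(b)).

\item
Admissibility is always necessary for~\eqref{eq:pbw}, and it suffices for the analogue of~\eqref{eq:pbw}
in $U(L\fn^+)$. Nevertheless, for every $\fg\neq\fsl_2$ there is an admissible order for which~\eqref{eq:pbw}
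is \emph{false} (Theorem~\ref{thm:counter}).
\end{itemize}
We do not have a necessary and sufficient condition for~\eqref{eq:pbw} among all non-monotone orders.

The positive results rest on one property of the words. After a shift of the exponents which depends only
on the color, no standard Lyndon loop word contains exponents of opposite signs. We show that quantum root vectors with
this property give a PBW basis for \emph{every} total order on $\Delta^+\times\BZ$ (Theorem~\ref{thm:coherent}).
The proof specializes at $q=1$, a standard method which Enriquez~\cite{E} applied to quantum current algebras
over formal power series. Over $\BQ(q)$, specialization alone does not prove spanning, since the graded pieces
are infinite-dimensional; our counterexample shows that this obstacle is real. We overcome it with a
filtration by the sum of the absolute values of the exponents. The only quantum result that we import is the
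linear independence in~\eqref{eq:pbw} for the single order of~\cite{NT}.

As an application, we show that \emph{arbitrary} quantum root vectors give a PBW basis if the order on
$\Delta^+\times\BZ$ refines a convex order on $\Delta^+$ (Theorem~\ref{thm:pbwd}). For particular convex orders
and iterated $q$-commutators, these are the PBWD bases of~\cite{T} in type $A$, of~\cite{HT1} in types $B$ and $G_2$,
and of~\cite{HT2} in types $C$ and $D$. Those papers use specialization maps on shuffle algebras (see also~\cite{NT2}),
and they also treat integral forms, which we do not. For the Drinfeld-Jimbo half $U_q(\widehat{\fn}^+)$, which
is a different algebra, general convex orders are treated in~\cite{MT}, and arbitrary orders in type
$\widehat{\fsl}_2$ in~\cite{Z}.

\subsection{Outline}\

\begin{itemize}[leftmargin=0.5cm]
\item In Section~\ref{sec:words}, we define standard Lyndon loop words for any order on $\CI$.
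\item In Section~\ref{sec:orders}, we study these words for monotone and peaked orders.
\item In Section~\ref{sec:quantum}, we prove Theorems~\ref{thm:main} and~\ref{thm:coherent}.
\item In Section~\ref{sec:counter}, we construct the counterexample.
\item In Section~\ref{sec:pbwd}, we treat arbitrary root vectors and convex orders on $\Delta^+$.
\end{itemize}


\section{Standard Lyndon loop words}\label{sec:words}

In this Section, the total order on $\CI$ is arbitrary.

\subsection{Lyndon words}\

Words in $\CI$ are ordered lexicographically, a proper prefix being smaller than the whole word. A word is
\emph{Lyndon} if it is smaller than each of its nontrivial cyclic rotations. In particular, it starts with its
smallest letter. A Lyndon word of length $>1$ has the \emph{costandard factorization} $\ell=\ell_1\ell_2$,
where $\ell_2$ is its longest proper Lyndon suffix; then $\ell_1$ is Lyndon too. The \emph{bracketing}
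$\langle\ell\rangle$ is the element of the free Lie algebra on $\CI$ given by $\langle x\rangle=x$ for $x\in\CI$ and
$\langle\ell\rangle=[\langle\ell_1\rangle,\langle\ell_2\rangle]$.

By~\cite[\S5.3]{Lo}, the $\langle\ell\rangle$ form a basis of the free Lie algebra, and in the free associative algebra
\begin{equation}\label{eq:triangular}
  \langle\ell\rangle\in\ell+\operatorname{span}\{\text{rearrangements of $\ell$ larger than $\ell$}\}.
\end{equation}
These facts pass to infinite alphabets, since each element involves finitely many letters. We also note that
every word in the expansion of $\langle\ell\rangle$ is $\geq\ell$, even before like terms are collected.
This follows by induction from $\ell_1\ell_2<\ell_2\ell_1$.

\subsection{Standard words}\

We work over $\BQ$ and write $\BN=\BZ_{\geq0}$. Let $Q^+=\sum_i\BN\alpha_i$, $d_{ij}=(\alpha_i,\alpha_j)$, and
$a_{ij}=2d_{ij}/d_{ii}$. The Lie algebra $\fn^+=\bigoplus_{\alpha\in\Delta^+}\BQ e_\alpha$ is generated by the
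$e_i=e_{\alpha_i}$, and $L\fn^+$ has the basis $\{e_\alpha\otimes t^d\}$. Words and multisets of letters are graded
by $\deg i^{(d)}=(\alpha_i,d)\in Q^+\times\BZ$. The first component is the \emph{horizontal} degree.

Let $\bar e_\ell\in L\fn^+$ be the image of $\langle\ell\rangle$ under $i^{(d)}\mapsto e_i\otimes t^d$.
We call a word $\ell$ \emph{nonvanishing} if it is Lyndon and $\bar e_\ell\neq0$.

\begin{definition}\label{def:standard}(cf.~\cite{LR})
A Lyndon word $\ell$ is a \underline{standard Lyndon loop word} if $\bar e_\ell$ is not in the span of the
$\bar e_m$ with $m>\ell$ Lyndon.
\end{definition}

Equivalently, $\ell$ is standard Lyndon with respect to every sufficiently large finite subalphabet.
So for the orders of~\cite{NT,KKMT} we recover the words defined there.

The graded pieces of $L\fn^+$ have dimension at most one. Hence a standard Lyndon loop word is the same thing
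as the largest nonvanishing word of some degree $(\alpha,d)\in\Delta^+\times\BZ$. We denote this word by
$\ell(\alpha,d)$ when it exists. The order is admissible if it always exists.

\begin{lemma}\label{lem:words}
(a) Any multiset of letters of degree $(\alpha,d)\in\Delta^+\times\BZ$ can be arranged into a nonvanishing word.

\noindent
(b) Let $w$ be obtained from a nonvanishing word $\ell$ by replacing one or more letters with larger letters of
the same colors. Then some rearrangement of $w$ is nonvanishing and larger than $\ell$.

\noindent
(c) A Lyndon subword (of consecutive letters) of a standard Lyndon loop word is a standard Lyndon loop word.
\end{lemma}

\begin{proof}
Let $P$ be an iterated bracket of letters with nonzero image in $L\fn^+$. Write $P=\sum_m a_m\langle m\rangle$,
where $m$ runs over the Lyndon arrangements of its letters. By~\eqref{eq:triangular}, the smallest $m$ with
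$a_m\neq0$ is the smallest word occurring in $P$. Some $m$ with $a_m\ne0$ is nonvanishing. Thus the letters of $P$
have a nonvanishing arrangement which is at least as large as the smallest word in $P$.

Whether an iterated bracket vanishes in $L\fn^+$ does not depend on the exponents. For (a), choose a nonzero
iterated bracket of the $e_i$ of degree $\alpha$, and obtain $P$ by attaching the given exponents. For (b),
obtain $P$ by making the given replacements in $\langle\ell\rangle$. Each word in the expansion of $P$ is larger
than the corresponding word in the expansion of $\langle\ell\rangle$, hence larger than $\ell$.

For a Lie algebra with finitely many generators, (c) is proved in~\cite{LR}; see~\cite[Propositions 2.11, 2.13(a)]{KKMT}.
A failure of (c) would involve finitely many letters, so it would already occur in the Lie subalgebra
generated by those letters.
\end{proof}


\section{Monotone and peaked orders}\label{sec:orders}

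In this Section, we establish the following property of $\ell(\alpha,d)$ for two classes of orders.

\begin{definition}
Let $c=(c_i)_{i\in I}\in\BZ^I$. A word $[i_1^{(d_1)}\dots\, i_n^{(d_n)}]$ is \underline{$c$-coherent} if either
$d_k\geq c_{i_k}$ for all $k$, or $d_k\leq c_{i_k}$ for all $k$.
\end{definition}

\subsection{Monotone orders}\

We call a monotone order \emph{interlaced} if no color lies entirely below another one: for all $i,j\in I$ there
are $d,e$ with $i^{(d)}>j^{(e)}$. The main result of this Subsection is:

\begin{theorem}\label{thm:monotone}
A monotone order is admissible if and only if it is interlaced. In that case, there is $c\in\BZ^I$ such that
all the words $\ell(\alpha,d)$ are $c$-coherent.
\end{theorem}

For a nonempty $J\subset I$, we call $b\in\BZ^J$ a \emph{cut} if $j^{(b_j)}>k^{(b_k+1)}$ for all $j,k\in J$.
For $\gamma=\sum_{j\in J}m_j\alpha_j$, we write $b(\gamma)=\sum_j m_jb_j$.

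\begin{lemma}\label{lem:cut}
An interlaced monotone order has a cut $c\in\BZ^I$.
\end{lemma}

\begin{proof}
The sets $D_j=\{x\in\CI\,|\,x>j^{(e)}\text{ for some }e\}$ are upward closed, hence nested. So their intersection
$D$ is one of them, and by interlacing it contains a letter $x_i$ of each color $i$. Let $x=\min_i x_i\in D$.
Each color has both a letter $\geq x$ and a letter $<x$. Hence $c_j=\max\{d\,|\,j^{(d)}\geq x\}$ is well defined,
and $j^{(c_j)}\geq x>k^{(c_k+1)}$ for all $j,k$.
\end{proof}

Fix such a cut $c$, and a root $\alpha=\sum_{j\in J}k_j\alpha_j$ with all $k_j>0$. Let $\epsilon_j$ be the
standard basis of $\BZ^J$. If $b\in\BZ^J$ is a cut, then so is $b+\epsilon_i$, where $i^{(b_i+1)}$ is the largest
of the letters $j^{(b_j+1)}$. So is $b-\epsilon_i$, where $i^{(b_i)}$ is the smallest of the letters $j^{(b_j)}$.
We thus obtain a sequence of cuts
$$\{b^n\}_{n\in\BZ}\subset\BZ^J,\qquad b^0=c|_J,\qquad b^{n+1}=b^n+\epsilon_{i_n}.$$
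The integers $b^n(\alpha)$ strictly increase with $n$.

\begin{proposition}\label{prop:letters}
Given $d\in\BZ$, choose $n$ with $b^n(\alpha)<d\leq b^{n+1}(\alpha)$. Put $b=b^n$, $i=i_n$, and $x=i^{(b_i+1)}$.
Then $\ell(\alpha,d)$ exists, and each of its letters is either $x$ or $j^{(b_j)}$ for some $j\in J$.
In particular, $\ell(\alpha,d)$ is $c$-coherent.
\end{proposition}

\begin{proof}
As both $b$ and $b+\epsilon_i$ are cuts, for $j\in J$ we have
\begin{equation}\label{eq:above}
  j^{(e)}>x\quad\Longleftrightarrow\quad e\leq b_j.
\end{equation}
Take $k_j$ copies of $j^{(b_j)}$ for each $j\in J$, and replace $d-b(\alpha)\in[1,k_i]$ copies of $i^{(b_i)}$ by $x$.
By Lemma~\ref{lem:words}(a), these letters form a nonvanishing word of degree $(\alpha,d)$, which starts with $x$.
Any larger Lyndon word of this degree has all its letters $\geq x$. Its exponents are then bounded above and
have sum $d$, so there are finitely many such words. Therefore $\ell(\alpha,d)$ exists and its letters are $\geq x$.

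Since $d>b(\alpha)$, this word contains $x$, by~\eqref{eq:above}. Thus $\ell(\alpha,d)=xw_1\,xw_2\cdots xw_r$,
where the (possibly empty) words $w_s$ consist of letters $>x$. Each $xw_s$ is Lyndon, so by
Lemma~\ref{lem:words}(c) it equals $\ell(\gamma,m)$ for some $(\gamma,m)\in\Delta^+\times\BZ$.

Suppose that $m\leq b(\gamma)$. By~\eqref{eq:above}, there is then a multiset of degree $(\gamma,m)$ with all letters $>x$.
Lemma~\ref{lem:words}(a) turns it into a nonvanishing word larger than $xw_s$, a contradiction. Hence
$m\geq b(\gamma)+1$, which by~\eqref{eq:above} forces every letter of $w_s$ to be of the form $j^{(b_j)}$.

Finally, all exponents of color $j$ lie in $[b_j^n,b_j^{n+1}]$. They are $\geq c_j$ if $n\geq0$, and $\leq c_j$ if $n<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
The interlaced case follows from Lemma~\ref{lem:cut} and Proposition~\ref{prop:letters}. Suppose instead that
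all letters of color $i$ are smaller than all letters of color $j$, and that $\ell(\theta,d)$ exists for the
highest root $\theta$. This word contains all colors, so its first letter $x$ is smaller than every letter of
color $j$. Choose one letter of color $j$ in it. Decrease the exponents of all other letters by $1$, and increase
the exponent of the chosen letter so as to preserve the degree. All the new letters are $>x$. By
Lemma~\ref{lem:words}(a), they form a nonvanishing word larger than $\ell(\theta,d)$, a contradiction.
\end{proof}

\begin{remark}
Proposition~\ref{prop:letters} extends the exponent-tightness of~\cite[Theorem 3.6]{KKMT} to all interlaced orders.
Here are two such orders which are not covered by~\cite{KKMT}. For $|I|=3$, arrange $\CI$ monotonically with the
color pattern $\dots112233112233\dots$. For $|I|\geq2$, place all letters with negative exponent above all other letters,
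and order each of these two halves first by color and then by~\eqref{eq:monotone}. The second order has infinite
bounded intervals.
\end{remark}

\subsection{Peaked orders}\

We call an order \emph{peaked} at $c\in\BZ^I$ if, for all $i\in I$,
$$i^{(c_i)}>i^{(c_i+1)}>i^{(c_i+2)}>\cdots\qquad\text{and}\qquad i^{(c_i)}>i^{(c_i-1)}>i^{(c_i-2)}>\cdots.$$
Nothing is assumed about letters of different colors.

\begin{proposition}\label{prop:peaked}
An order peaked at $c$ is admissible, and all the words $\ell(\alpha,d)$ are $c$-coherent.
\end{proposition}

\begin{proof}
A nonvanishing word which is not $c$-coherent contains letters $i^{(a)}$ and $j^{(b)}$ with $a>c_i$ and $b<c_j$.
Replace them by the larger letters $i^{(a-1)}$ and $j^{(b+1)}$. Lemma~\ref{lem:words}(b) gives a larger nonvanishing
word of the same degree, with a smaller value of $\sum_k|d_k-c_{i_k}|$. Iterating, we see that every nonvanishing
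word is bounded above by a $c$-coherent nonvanishing word of the same degree. Nonvanishing words of degree
$(\alpha,d)$ exist by Lemma~\ref{lem:words}(a), and only finitely many of them are $c$-coherent.
The largest of the latter is $\ell(\alpha,d)$.
\end{proof}


\section{Quantum loop algebras and PBW bases}\label{sec:quantum}

In this Section, we show that coherence implies the PBW property.

\subsection{Quantum loop algebras}\

Let $\BA\subset\BQ(q)$ be the local ring of rational functions regular at $q=1$. Let $\bU$ be the $\BA$-algebra
with generators $\{e_{i,d}\}_{i\in I}^{d\in\BZ}$ and the following defining relations. For all $i,j\in I$ and $a,b\in\BZ$:
\begin{equation}\label{eq:quadratic}
  e_{i,a+1}e_{j,b}-q^{d_{ij}}e_{j,b}e_{i,a+1}=q^{d_{ij}}e_{i,a}e_{j,b+1}-e_{j,b+1}e_{i,a}.
\end{equation}
For $i\neq j$, $m=1-a_{ij}$, and all $n_1,\dots,n_m,b\in\BZ$:
\begin{equation}\label{eq:serre}
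  \sum_{\sigma\in S(m)}\sum_{k=0}^m(-1)^k\binom mk_{\!i}\,
  e_{i,n_{\sigma(1)}}\cdots e_{i,n_{\sigma(k)}}\,e_{j,b}\,e_{i,n_{\sigma(k+1)}}\cdots e_{i,n_{\sigma(m)}}=0,
\end{equation}
where $\binom mk_i$ is the symmetric Gaussian binomial coefficient in $q^{d_{ii}/2}$. These are Drinfeld's
relations written in modes, so $\UUp=\BQ(q)\otimes_\BA\bU$. The algebra $\bU$ is graded by
$\deg e_{i,d}=(\alpha_i,d)$, and there is a ring homomorphism
$$\spe\colon\bU\to U(L\fn^+),\qquad q\mapsto1,\quad e_{i,d}\mapsto e_i\otimes t^d.$$

For a word $w=[i_1^{(d_1)}\dots\,i_n^{(d_n)}]$, put ${}_we=e_{i_1,d_1}\cdots e_{i_n,d_n}$. For Lyndon words,
we define $e_\ell\in\bU$ as in~\cite{NT,KKMT}:
$$e_{[i^{(d)}]}=e_{i,d},\qquad e_\ell=e_{\ell_1}e_{\ell_2}-q^{(\gamma_1,\gamma_2)}e_{\ell_2}e_{\ell_1},$$
where $\ell=\ell_1\ell_2$ is the costandard factorization and $\gamma_k$ is the horizontal degree of $\ell_k$.
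We can now state our main result.

\begin{theorem}\label{thm:main}
(a) For a monotone order on $\CI$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the order is interlaced;
\item the order is admissible;
\item the PBW decomposition~\eqref{eq:pbw} holds.
\end{enumerate}

\noindent
(b) Every peaked order is admissible and satisfies~\eqref{eq:pbw}.
\end{theorem}

We shall deduce it from a statement in which no order on $\CI$ appears.

\begin{definition}\label{def:root vector}
A \underline{root vector} of degree $(\alpha,d)\in\Delta^+\times\BZ$ is an element $E\in\bU$ of this degree such
that $\spe(E)$ is a nonzero multiple of $e_\alpha\otimes t^d$. It is \underline{$c$-coherent} if it is an
$\BA$-linear combination of the ${}_we$ for $c$-coherent words $w$ of degree $(\alpha,d)$.
\end{definition}

If $\ell$ is a $c$-coherent nonvanishing word, then $e_\ell$ is a $c$-coherent root vector, since
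$\spe(e_\ell)=\bar e_\ell$. By Lemma~\ref{lem:words}(a), such root vectors exist in every root degree.

Given a root vector $E_\gamma$ for each $\gamma\in\Delta^+\times\BZ$ and a total order $\succeq$ on
$\Delta^+\times\BZ$, the \emph{ordered monomials} are the products $E_{\gamma_1}\cdots E_{\gamma_k}$ with $k\in\BN$ and
$\gamma_1\succeq\dots\succeq\gamma_k$.

\begin{theorem}\label{thm:coherent}
Fix $c\in\BZ^I$. For any choice of $c$-coherent root vectors and any total order on $\Delta^+\times\BZ$,
the ordered monomials form an $\BA$-basis of $\bU$, and hence a $\BQ(q)$-basis of $\UUp$.
\end{theorem}

\subsection{A degeneration of the loop algebra}\

Let $S\simeq\BQ[u,v]/(uv)$ be the commutative $\BZ$-graded algebra with the basis $\{s_d\}_{d\in\BZ}$ and the product
$$s_as_b=\begin{cases}s_{a+b}&\text{if }ab\geq0,\\ 0&\text{if }ab<0.\end{cases}$$
We need a presentation of $\fn^+\otimes S$. Its proof follows the usual argument for Serre's theorem~\cite{S};
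see~\cite{E} for the analogous presentation of $L\fn^+$.

\begin{lemma}\label{lem:presentation}
Let $\fm$ be the Lie algebra generated by elements $x_i(f)$, where $i\in I$ and the dependence on $f\in S$ is linear,
subject to the relations
\begin{align}
  [x_i(f),x_j(g)]&=[x_i(1),x_j(fg)]&&\text{for all }i,j,\label{eq:m1}\\
  (\ad x_i(1))^{1-a_{ij}}\,x_j(g)&=0&&\text{for }i\neq j.\label{eq:m2}
\end{align}
Then $x_i(f)\mapsto e_i\otimes f$ defines an isomorphism $\fm\iso\fn^+\otimes S$.
\end{lemma}

\begin{proof}
The map is well defined, surjective, and graded by $Q^+\times\BZ$. It suffices to show that $\fm_{(\beta,d)}$ has
dimension at most $1$, and is zero unless $\beta\in\Delta^+$. Write $x_i=x_i(1)$. By~\eqref{eq:m1}, the bracket
$[x_i(f),x_i(g)]$ is symmetric in $f$ and $g$, so it is zero.

Let $\fh$ be the Cartan subalgebra of $\fg$. For $h\in\fh$ and $r\in S$, the assignment
$x_j(g)\mapsto\alpha_j(h)x_j(rg)$ extends to a derivation of $\fm$. Indeed, it sends both sides of~\eqref{eq:m1} to
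$(\alpha_i+\alpha_j)(h)[x_i,x_j(rfg)]$. As $x_i(r)$ commutes with $x_i$, it sends the left side of~\eqref{eq:m2} to a
multiple of $(\ad x_i)^{1-a_{ij}}x_j(rg)=0$. These derivations commute, so we may form $\fb=(\fh\otimes S)\ltimes\fm$.

Fix $k\in I$. We claim that there is a derivation $\partial_k\colon\fm\to\fb$ with
$\partial_kx_j(g)=-\delta_{jk}\,\alpha_k^\vee\otimes g$. It respects~\eqref{eq:m1}, because
$$\partial_k[x_i(f),x_j(g)]=-\delta_{ik}a_{kj}\,x_j(fg)+\delta_{jk}a_{ki}\,x_i(fg)$$
depends only on $fg$. For~\eqref{eq:m2}, put $m=1-a_{ij}$. Only $k=i$ and $k=j$ need to be checked:
\begin{align*}
  \partial_i\big((\ad x_i)^mx_j(g)\big)&=-m(a_{ij}+m-1)\,(\ad x_i)^{m-1}x_j(g)=0,\\
  \partial_j\big((\ad x_i)^mx_j(g)\big)&=a_{ji}\,(\ad x_i)^{m-1}x_i(g)=0.
\end{align*}
The last equality holds since either $m\geq2$ or $a_{ji}=0$.

For $\beta\notin\BZ\alpha_k$, the space $\bigoplus_{n\in\BZ}\fm_{(\beta+n\alpha_k,d)}$ is preserved by $\ad x_k$,
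$\partial_k$, and $\ad(\alpha_k^\vee\otimes1)=[\ad x_k,\partial_k]$. It is thus an $\fsl_2$-module whose weight spaces
are the displayed summands. The derivation $\ad x_k$ is locally nilpotent, as it is nilpotent on each generator,
and $\partial_k$ is locally nilpotent for degree reasons. Hence weight spaces of opposite weights are isomorphic:
\begin{equation}\label{eq:reflection}
  \fm_{(\beta,d)}\simeq\fm_{(\beta',d)},\qquad\text{where }\beta'=\beta-\beta(\alpha_k^\vee)\alpha_k.
\end{equation}

We now use induction on the height of $\beta\in Q^+\setminus\{0\}$. If $\beta$ is a multiple of some $\alpha_i$, the claim
holds since the $x_i(f)$ commute. Otherwise choose $k$ with $(\beta,\alpha_k)>0$. The reflection $\beta'$ either lies
outside $Q^+$ or has smaller height, and it is a root exactly when $\beta$ is. So~\eqref{eq:reflection} gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:coherent}}\

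The shift $e_{i,d}\mapsto e_{i,d-c_i}$ is an automorphism of $\bU$. It is compatible with the automorphism
$e_\alpha\otimes t^d\mapsto e_\alpha\otimes t^{d-c(\alpha)}$ of $L\fn^+$, so we may assume $c=0$.

Define the \emph{norm} of a word as the sum of the absolute values of its exponents. Let $F_N\subset\bU$ be the
$\BA$-span of the ${}_we$ with $w$ of norm $\leq N$. This is an exhaustive algebra filtration with $F_{-1}=0$.
The part $F_{N,\beta}$ of horizontal degree $\beta$ is a finitely generated $\BA$-module. A $0$-coherent word of
degree $(\alpha,d)$ has norm $|d|$, so $E_{(\alpha,d)}\in F_{|d|}$. Accordingly, we give the monomial
$E_{(\beta_1,d_1)}\cdots E_{(\beta_k,d_k)}$ the norm $|d_1|+\dots+|d_k|$.

\medskip\noindent
\emph{Step 1: the graded algebra at $q=1$.}
Let $G=\bigoplus_NF_N/F_{N-1}$ and $\bar G=G/(q-1)G$. The $\BQ$-algebra $\bar G$ is generated by the classes
$y_{i,d}\in\bar G_{|d|}$ of the $e_{i,d}$. The two sides of~\eqref{eq:quadratic} have norms $|a+1|+|b|$ and $|a|+|b+1|$.
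These are equal if $a,b\geq0$ or $a,b<0$, while the first is larger if $a\geq0>b$. Therefore
$$[y_{i,a+1},y_{j,b}]=\begin{cases}[y_{i,a},y_{j,b+1}]&\text{if }a,b\geq0\text{ or }a,b<0,\\
0&\text{if }a\geq0>b.\end{cases}$$
It follows that $[y_{i,a},y_{j,b}]$ equals $[y_{i,0},y_{j,a+b}]$ if $ab\geq0$, and is zero if $ab<0$.
This is~\eqref{eq:m1} for $x_i(s_d)=y_{i,d}$. Relation~\eqref{eq:serre} with $n_1=\dots=n_m=0$ gives~\eqref{eq:m2}.
By Lemma~\ref{lem:presentation}, we get a surjective homomorphism
$$\pi\colon U(\fn^+\otimes S)\to\bar G,\qquad e_i\otimes s_d\mapsto y_{i,d}.$$
It preserves the horizontal degree and the norm, where $s_d$ has norm $|d|$.

\medskip\noindent
\emph{Step 2: spanning.}
Let $d\geq0$ and write $E_{(\alpha,d)}=\sum_wa_w\cdot{}_we$ with $w$ coherent of degree $(\alpha,d)$.
All exponents in these words are $\geq0$. The class of $E_{(\alpha,d)}$ in $\bar G_d$ is $\pi(z)$, where $z$ is obtained
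from this expression by $q\mapsto1$ and $e_{i,a}\mapsto e_i\otimes s_a$. The isomorphism
$$U(\fn^+\otimes\BQ[s_1])\ \iso\ U(\fn^+[t])\subset U(L\fn^+)$$
sends $z$ to $\spe(E_{(\alpha,d)})$. So $z$ is a nonzero multiple of $e_\alpha\otimes s_d$. The case $d<0$ is the same,
with $s_{-1}$ and $t^{-1}$.

By the classical PBW theorem for $\fn^+\otimes S$, the ordered monomials of norm $N$ and horizontal degree $\beta$
span $F_{N,\beta}/F_{N-1,\beta}$ modulo $q-1$. By Nakayama's lemma, they span this $\BA$-module. By induction on $N$,
the ordered monomials of norm $\leq N$ and horizontal degree $\beta$ span $F_{N,\beta}$.

\medskip\noindent
\emph{Step 3: independence.}
The number $n(N,\beta)$ of these monomials is finite. It depends neither on the root vectors nor on the order, as it
counts multisets in $\Delta^+\times\BZ$. Consider the order~\eqref{eq:old} with $\ff_i(d)=d$. It has the cut $0$,
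so its root vectors $e_{\ell(\alpha,d)}$ are $0$-coherent by Proposition~\ref{prop:letters}. For this order,
\eqref{eq:pbw} holds by~\cite[Theorem 1.5]{NT}. Thus the image of $F_{N,\beta}$ in $\UUp$ contains $n(N,\beta)$ linearly
independent elements. Hence any $n(N,\beta)$ elements which span $F_{N,\beta}$ have linearly independent images
in $\UUp$. Together with Step 2, this completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\

For an interlaced or a peaked order, Theorem~\ref{thm:monotone} and Proposition~\ref{prop:peaked} show that all the
$e_{\ell(\alpha,d)}$ exist and are $c$-coherent root vectors for a single $c$. Applying Theorem~\ref{thm:coherent} to
the lexicographic order gives~\eqref{eq:pbw}. This proves (b) and (i)$\Rightarrow$(iii). The implication
(ii)$\Rightarrow$(i) is part of Theorem~\ref{thm:monotone}.

We prove (iii)$\Rightarrow$(ii) for an arbitrary order. Suppose that $\ell(\alpha,d)$ does not exist, and let $M$ run over
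the monomials in~\eqref{eq:pbw}. By the classical PBW theorem, $e_\alpha\otimes t^d$ and the $\spe(M)$ are linearly
independent. Let $E$ be a root vector of degree $(\alpha,d)$. By~\eqref{eq:pbw}, there is a nontrivial linear relation among
$E$ and the $M$. Rescale it so that its coefficients lie in $\BA$ and do not all vanish at $q=1$. As $\bU$ is free over $\BA$
by Theorem~\ref{thm:coherent}, the relation holds in $\bU$. Applying $\spe$ gives a contradiction.\qed

\begin{remark}
The same results hold for $\UUm$, through the algebra isomorphism $e_{i,d}\mapsto f_{i,-d}$.
\end{remark}


\section{Failure for other orders}\label{sec:counter}

For $\fg=\fsl_2$, Theorem~\ref{thm:coherent} gives~\eqref{eq:pbw} for every order on $\CI$. In this Section, we show
that in all other types even admissibility is not enough.

\begin{theorem}\label{thm:counter}
If $\fg\neq\fsl_2$, there is an admissible order on $\CI$ for which the monomials in~\eqref{eq:pbw} do not span $\UUp$.
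\end{theorem}

\subsection{The order}\

Choose $1,2\in I$ with $a_{12}=-1$. Then $\alpha_1+\alpha_2$ is a root and $2\alpha_1+\alpha_2$ is not.
Split $\CI$ into six blocks, ordered as follows:
\begin{multline*}
  \{2^{(0)},2^{(3)}\}\ >\ \{1^{(a)}\,|\,a>0\text{ odd}\}\ >\ \{1^{(a)}\,|\,a\geq0\text{ even}\}\ >\\
  \{1^{(a)}\,|\,a<0\text{ odd}\}\ >\ \{1^{(a)}\,|\,a<0\text{ even}\}\ >\ \{\text{all other letters}\}.
\end{multline*}
Order each block as a decreasing sequence $x_1>x_2>\cdots$. Every nonempty set of letters then has a largest element.
Hence so does every nonempty set of words of a given length, and the order is admissible by Lemma~\ref{lem:words}(a).

A Lyndon word formed by $1^{(a)}$ and $2^{(b)}$ starts in the last block unless $b\in\{0,3\}$. Therefore
\begin{equation}\label{eq:two candidates}
  \ell(\alpha_1+\alpha_2,d)=\max\big\{[1^{(d)}2^{(0)}],\ [1^{(d-3)}2^{(3)}]\big\}.
\end{equation}

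\subsection{Proof of Theorem~\ref{thm:counter}}\

Let $V\subset\UUp$ be the component of degree $(2\alpha_1+\alpha_2,0)$. Let $V_0\subset V$ be spanned by the products
$$e_{2,b}\,e_{1,a}e_{1,m}\ \text{ with }b\in\{0,3\},\qquad e_{1,a}e_{1,m}\,e_{2,b}\ \text{ with }b\notin\{0,3\},$$
where $a+b+m=0$. All monomials of~\eqref{eq:pbw} in $V$ with three factors lie in $V_0$. We shall construct a nonzero
functional on $V/V_0$ which also kills those with two factors.

Put $p=q^{d_{12}}$, $\kappa=p-p^{-1}\neq0$, and $g_{a,b}=e_{1,a}e_{2,b}-p\,e_{2,b}e_{1,a}$. Consider the classes
$$L_b(m)=e_{1,m}\,g_{-b-m,b}\,,\qquad R_b(m)=g_{-b-m,b}\,e_{1,m}\qquad\text{in }V/V_0.$$
Apply Theorem~\ref{thm:coherent} with $c=0$, $E_{(\alpha_i,d)}=e_{i,d}$, $E_{(\alpha_1+\alpha_2,d)}=g_{d,0}$, and an order with
\begin{multline*}
  \{(\alpha_2,0),(\alpha_2,3)\}\succ\{(\alpha_1,m)\}_{m>0}\succ\{(\alpha_1+\alpha_2,d)\}_{d\in\BZ}\succ\\
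  \{(\alpha_1,m)\}_{m\leq0}\succ\{\text{all other elements}\}.
\end{multline*}
The ordered monomials in $V$ with three factors span $V_0$, by the same theorem in horizontal degree $2\alpha_1$. Hence
\begin{equation}\label{eq:quotient basis}
  \{L_0(m)\}_{m>0}\ \cup\ \{R_0(m)\}_{m\leq0}\quad\text{is a basis of }V/V_0.
\end{equation}

Relation~\eqref{eq:quadratic} gives $g_{a+1,b-1}=p\,e_{1,a}e_{2,b}-e_{2,b}e_{1,a}$, so that
$$g_{a,b}-p\,g_{a+1,b-1}=(1-p^2)e_{1,a}e_{2,b},\qquad p\,g_{a,b}-g_{a+1,b-1}=(1-p^2)e_{2,b}e_{1,a}.$$
By the definition of $V_0$, these identities imply
\begin{equation}\label{eq:steps}
  L_1(m)=pL_0(m),\qquad L_2(m)=pL_1(m),\qquad R_2(m)=pR_3(m).
\end{equation}
Computing $(1-p^2)e_{1,-b-m}\,e_{2,b}\,e_{1,m}$ in two ways, we also get, for all $b$ and $m$:
\begin{equation}\label{eq:middle}
  R_b(m)-pR_{b-1}(m)=pL_b(-b-m)-L_{b-1}(-b-m).
\end{equation}
Combining~\eqref{eq:steps} with~\eqref{eq:middle} for $b=1,2$, we obtain
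\begin{equation}\label{eq:R3}
  p^{-1}R_3(m)=R_0(m)+\kappa\big(L_0(-1-m)+L_0(-2-m)\big).
\end{equation}
The case $b=3$ gives $pL_3(m)=p^2L_0(m)+(1-p^2)R_3(-3-m)$, that is,
\begin{equation}\label{eq:L3}
  p^{-1}L_3(m)=L_0(m)-\kappa R_0(-3-m)-\kappa^2\big(L_0(m+1)+L_0(m+2)\big).
\end{equation}

For each $m\in\BZ$, there is one monomial of~\eqref{eq:pbw} formed from the words $[1^{(m)}]$ and
$\ell(\alpha_1+\alpha_2,-m)$, and these are all the monomials in $V$ with two factors.
By~\eqref{eq:two candidates}, they are as follows:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
$m$ & $\ell(\alpha_1+\alpha_2,-m)$ & class of the monomial\\
\hline
$m>0$ odd & $[1^{(-m)}2^{(0)}]$ & $L_0(m)$\\
$m>0$ even & $[1^{(-m-3)}2^{(3)}]$ & $L_3(m)$\\
$m<0$ odd, or $m\in\{0,-2\}$ & $[1^{(-m)}2^{(0)}]$ & $R_0(m)$\\
$m\leq-4$ even & $[1^{(-m-3)}2^{(3)}]$ & $R_3(m)$\\
\hline
\end{tabular}
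\end{center}
Define $\varphi\colon V/V_0\to\BQ(q)$ on the basis~\eqref{eq:quotient basis} by
$$\varphi(L_0(m))=\kappa^{-m}\ \text{ for even }m>0,\qquad\varphi(R_0(m))=-\kappa^{m+3}\ \text{ for even }m\leq-4,$$
and by zero on all other basis vectors. It kills the first and third rows of the table. For the second and fourth
rows, \eqref{eq:L3} and~\eqref{eq:R3} give
$$p^{-1}\varphi(L_3(m))=\kappa^{-m}-\kappa^2\kappa^{-m-2}=0,\qquad
  p^{-1}\varphi(R_3(m))=-\kappa^{m+3}+\kappa\,\kappa^{m+2}=0.$$
Since $\varphi(L_0(2))\neq0$, the element $e_{1,2}\,g_{-2,0}$ is not in the span of the monomials of~\eqref{eq:pbw}.\qed


\section{Generalization to other root vectors}\label{sec:pbwd}

By Theorem~\ref{thm:counter}, the root vectors and the order in Theorem~\ref{thm:coherent} cannot both be arbitrary.
In this Section, we drop coherence and restrict the order instead. Recall that a total order on $\Delta^+$ is
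\emph{convex} if $\alpha<\alpha+\beta<\beta$ whenever $\alpha<\beta$ and $\alpha+\beta\in\Delta^+$.

\begin{theorem}\label{thm:pbwd}
Let $\beta_1<\dots<\beta_N$ be a convex order on $\Delta^+$. Let $\succeq$ be any total order on $\Delta^+\times\BZ$ such that
$(\beta_j,d)\succ(\beta_k,e)$ whenever $j>k$. Then, for any choice of root vectors $E_\gamma$, the ordered monomials form an
$\BA$-basis of $\bU$, and hence a $\BQ(q)$-basis of $\UUp$.
\end{theorem}

The use of convexity below is modeled on the theory of cuspidal modules over KLR algebras, see~\cite{KR,M}.

\begin{proof}
By~\cite{P}, there is a reduced decomposition $s_{i_1}\cdots s_{i_N}$ of the longest element of the Weyl group such that
$\beta_k=w_k(\alpha_{i_k})$, where $w_k=s_{i_1}\cdots s_{i_{k-1}}$. Let $\lambda_k(\nu)$ be the sum of the coefficients of
the $\alpha_i$ with $i\neq i_k$ in $w_k^{-1}(\nu)$. The root $w_k^{-1}(\beta_j)$ is negative exactly when $j<k$. Hence
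$\lambda_k(\beta_j)$ is negative for $j<k$, zero for $j=k$, and positive for $j>k$.

Let $\bU_\nu$ be the part of $\bU$ of horizontal degree $\nu$. For $0\leq k\leq N$, consider the right ideal
$$\CJ_k=\sum_{j>k}\bU_{\beta_j}\bU.$$
For $k\geq1$, let $P_k$ be the $\BA$-span of the ordered monomials in $\{E_{(\beta_k,d)}\}_{d\in\BZ}$, including~$1$.

Choose $0$-coherent root vectors $E'_\gamma$. By Theorem~\ref{thm:coherent}, their ordered monomials form a basis of $\bU$.
If such a monomial involves some $\beta_j$ with $j>k$, then so does its first factor, and the monomial lies in $\CJ_k$.
Therefore $\bU_\nu\subset\CJ_k$ whenever $\lambda_k(\nu)>0$. Taking $\nu=\beta_k+\beta_j$ with $j>k$, we get
\begin{equation}\label{eq:stable}
  \bU_{\beta_k}\CJ_k\subset\CJ_k.
\end{equation}
Since $\lambda_k(n\beta_k)=0$, every basis monomial in $\bU_{n\beta_k}$ either lies in $\CJ_k$ or involves only $\beta_k$.
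For $n=1$, this gives $E_{(\beta_k,d)}\in u\,E'_{(\beta_k,d)}+\CJ_k$, where $u\in\BA$ is the coefficient of
$E'_{(\beta_k,d)}$ in $E_{(\beta_k,d)}$. Applying $\spe$ and the classical PBW theorem, we see that $u$ is a unit.
By~\eqref{eq:stable}, corresponding monomials in the $E_{(\beta_k,d)}$ and the $E'_{(\beta_k,d)}$ agree modulo $\CJ_k$
up to units. Hence
\begin{equation}\label{eq:powers}
  \bU_{n\beta_k}\subset P_k+\CJ_k\qquad\forall\,n\in\BN.
\end{equation}

Put $X_0=\BA$ and $X_k=P_kX_{k-1}$. We show by induction that $\bU=X_k+\CJ_k$, the case $k=0$ being clear.
The statement for $k-1$ reads $\bU=X_{k-1}+\bU_{\beta_k}\bU+\CJ_k$. Substitute this equality into itself repeatedly,
using~\eqref{eq:stable}. The process ends in each horizontal degree, and gives
$$\bU=\sum_{n\geq0}\bU_{n\beta_k}X_{k-1}+\CJ_k=X_k+\CJ_k,$$
where the last step uses~\eqref{eq:powers}. As $\CJ_N=0$, the ordered monomials span $\bU$. They are linearly independent
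because their images under $\spe$ are, and $\bU$ is free over $\BA$.
\end{proof}


\end{document}
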